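\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\surj}{\twoheadrightarrow}
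\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Euler derivations and graded formality]%
{Euler derivations, graded formality,\\ and finite abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suciu recently proved that a formal CDGA graded by an abelian group is formal as a graded CDGA,
provided the ground field has characteristic zero and enough characters. It follows that strongly
formal spaces have formal finite abelian covers. We give a short, self-contained proof, valid over
every field of characteristic zero. Formality supplies a derivation of a model that acts on
cohomology by the degree. The homogeneous part of this derivation has the same property, and it
determines an explicit graded chain of quasi-isomorphisms. No homotopy transfer, gauge
transformations, or rectification are needed. We also reduce Suciu's criterion for the Alexander
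formality of arrangement complements to a comparison of two Euler characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

When a formal algebra carries an extra grading, the quasi-isomorphisms that witness its formality may
ignore that grading. The central algebraic theorem of \cite{Suciu} says that they can be replaced by
ones that respect it. A morphism of algebras cannot simply be replaced by its homogeneous part, which
is rarely multiplicative. A derivation can, since the Leibniz rule is linear. This note proves the
theorem by encoding formality in a derivation (Theorem~\ref{thmx:graded}). It also gives an
independent short proof of the theorem of \cite{Suciu} on hyperplane arrangements
(Theorem~\ref{thmx:arr}).

\subsection{Formality and gradings}
\label{subsec:graded}
Let $\CC$ be an abelian group, written multiplicatively. A \emph{$\CC$-graded CDGA} is a commutative
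differential graded algebra $A$ split into subcomplexes, $A=\bigoplus_{\rho\in\CC}A_\rho$, with
$A_\rho A_\tau\subseteq A_{\rho\tau}$. We call $\rho$ the \emph{weight}, and keep the word
\emph{degree} for the cohomological grading. The algebra $A$ is \emph{formal} if some chain of
quasi-isomorphisms of CDGAs links it to $(H(A),0)$. It is \emph{$\CC$-graded formal} if there is such
a chain in which all algebras are $\CC$-graded and all maps preserve weights.

\begin{theoremx}[see Theorem~\ref{thm:graded}]
\label{thmx:graded}
Over a field $\kk$ of characteristic zero, every formal $\CC$-graded CDGA $A$ is $\CC$-graded formal.
Hence $A_\DD=\bigoplus_{\rho\in\DD}A_\rho$ is formal for each subgroup $\DD\subseteq\CC$.
\end{theoremx}

No finiteness or connectivity is assumed. This is \cite[Thm.~5.5]{Suciu}, without the hypothesis made
there that homomorphisms $\CC\to\kk^\ast$ separate the elements of $\CC$; for instance, $\kk=\Q$ and
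$\CC=\Z/3$ are now allowed. The application that motivates the theorem is the formality of the finite
abelian covers of a space that is strongly formal in the sense of Kohno and Pajitnov \cite{KP}
(Corollary~\ref{cor:cover}).

The proof has three steps. We replace $A$ by a $\CC$-graded cofibrant model $M$. We lift to $M$ the
derivation of $H(M)$ that multiplies each class by its degree, and keep the weight-preserving part
$\theta$ of the lift. Finally, we write down quasi-isomorphisms
\begin{equation}
\label{eq:zigzag}
M\ \longleftarrow\
\bigoplus_{n\in\Z}\tau_{\le n}\big(\kk[s,ds]\otimes M,\ d+ds\,(\theta-n)\big)
\ \longrightarrow\ H(M),
\end{equation}
where $\tau_{\le n}$ is the canonical truncation. These preserve weights because $\theta$ does.

\subsection{Arrangement complements}
\label{subsec:arr}
Let $X$ be a connected CW-complex of finite type, and let $X^\nu$ be the infinite cyclic cover defined
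by an epimorphism $\nu\colon\pi_1(X)\surj\Z$. The generating deck transformation $t$ acts on homology
by the \emph{monodromy}. Following \cite{Suciu}, the pair $(X,\nu)$ is \emph{Alexander formal} if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt]
\item \label{AF1} on $H_\ast(X^\nu;\C)$, all Jordan blocks of $t$ at roots of unity have size one; and
\item \label{AF2} for each prime $p$, all Jordan blocks of $t$ on $H_\ast(X^\nu;\F_p)$ at the
eigenvalue $1$ have size one.
\end{enumerate}
Jordan blocks are taken on the torsion submodule over the Laurent polynomial ring. When \ref{AF2}
holds at $p$, the space is called \emph{$\eta$-formal over $\F_p$}. For the complement $M(\A)$ of a
nonempty central complex arrangement, $\nu$ is induced by the defining polynomial
$Q\colon M(\A)\to\C^\ast$.

\begin{theoremx}[see Theorem~\ref{thm:arr}]
\label{thmx:arr}
Suppose the irreducible factors of $\A$ have $n_1,\dots,n_k$ hyperplanes. Then $M(\A)$ is
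$\eta$-formal over $\F_p$ exactly when $p$ fails to divide some $n_i$, and it is Alexander formal
exactly when $\gcd(n_1,\dots,n_k)=1$.
\end{theoremx}

This is \cite[Thm.~8.2]{Suciu}. The proof given there passes through the equivariant spectral sequence
and the Orlik--Solomon algebra. Ours uses neither. Both proofs rely on Crapo's theorem on the beta
invariant \cite{Crapo}.

\subsection{Earlier work}
\label{subsec:earlier}
Suciu proves Theorem~\ref{thmx:graded} by transferring $A$ to a minimal $C_\infty$-algebra, making a
gauge transformation invariant by successive approximation, and rectifying the result. The middle step
could be replaced by the retraction theorem of Campos, Petersen, Robert-Nicoud, and Wierstra
\cite[\S1]{CPRW}, which is itself proved with an infinite product of gauges; transfer and
rectification would still be needed. The formality of $A_\DD$ alone also follows from the theorem of
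Milivojevi\'c, Stelzig, and Zoller on $A_\infty$-bimodule retracts \cite{MSZ}. The proof below uses
none of this machinery.

That formality is detected by a derivation is not a new idea. It is the infinitesimal form of
Sullivan's criterion on lifting grading automorphisms \cite[Thm.~12.7]{Sullivan}, and it underlies the
obstruction class of Kaledin \cite{Kaledin,Lunts}. It appears for $A_\infty$-algebras as Seidel's
criterion \cite[\S2]{AS}, for DG Lie algebras in the work of Manetti \cite[Thm.~3.3]{Manetti}, and for
properadic algebras in that of Emprin \cite{Emprin}; the last two papers also use the linearity of the
obstruction to transfer formality from one algebra to another. In these works, the passage from the
derivation to formality removes obstructions one order at a time.

Our contribution is to replace that passage by the closed formula~\eqref{eq:zigzag}, for which we know
no earlier source, and to combine it with projection to the trivial weight. The truncation in
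\eqref{eq:zigzag} is the usual proof that purity implies formality \cite{GNPR,EH}. The variable $s$
plays the part of the logarithm that is adjoined to a complex to extract unipotent monodromy, as in
\cite{Steenbrink}. As for Theorem~\ref{thmx:arr}, Dimca \cite{Dimca} used the torus action and the
nonvanishing of the Euler characteristic to show that the monodromy over $\C$ has order
$\gcd(n_1,\dots,n_k)$. We apply the same two facts modulo $p$.

\subsection{Organization and notation}
\label{subsec:organization}
Section~\ref{sec:graded} proves Theorem~\ref{thmx:graded}, and \S\ref{sec:arr} proves
Theorem~\ref{thmx:arr}. All CDGAs are unital. They may be taken to be all non-negatively graded or all
$\Z$-graded; the proofs cover both conventions. We write $\Omega=\kk[s,ds]$ for the CDGA of polynomial
forms on the line, with $s$ in degree $0$. Evaluation at a value of $s$ sends $ds$ to $0$.

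\section{\texorpdfstring{$\CC$}{C}-graded formality}
\label{sec:graded}

In this section $\kk$ has characteristic zero. After recalling cofibrant models
(\S\ref{subsec:models}), we pass from formality to a weight-preserving derivation
(\S\ref{subsec:euler}), and from the derivation to graded formality (\S\ref{subsec:zigzag}). The
theorem and its application to covers follow in \S\ref{subsec:theorem}.

\subsection{Cofibrant models}
\label{subsec:models}
A CDGA $M$ is \emph{cofibrant} if every morphism $f\colon M\to B'$ lifts through every surjective
quasi-isomorphism $p\colon B\to B'$. Weights play no role in this definition. The next lemma is
standard, apart from the bookkeeping of weights (compare \cite{BG,Hinich}); we prove it for
completeness.

\begin{lemma}
\label{lem:model}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{m1} For every $\CC$-graded CDGA $A$ there is a weight-preserving quasi-isomorphism
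$\pi\colon M\to A$ from a $\CC$-graded CDGA $M$ that is cofibrant.
\item \label{m2} If $M$ is cofibrant and formal, there is a quasi-isomorphism
$\varphi\colon M\to H(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{m1} Start with $M^{(0)}=\kk$. Given $\pi\colon M^{(j)}\to A$, consider all $n$ and $\rho$, and
all pairs consisting of a cocycle $z\in M^{(j)}_\rho$ of degree $n+1$ and an element $a\in A^n_\rho$
with $\pi z=da$. Form $M^{(j+1)}$ by adjoining, for each pair, a free generator $x$ of degree $n$ and
weight $\rho$, with $dx=z$ and $\pi x=a$. In the non-negative convention, when $n=-1$, read $x$ as
$0$, that is, impose the relation $z=0$. Let $M$ be the direct limit. The pairs with $z=0$ make
$H(\pi)$ surjective. It is injective because a homogeneous cocycle with exact image becomes exact at
the next stage.

Let $f$ and $p$ be as above, and suppose a lift $g$ has been defined on $M^{(j)}$. For each new $x$,
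choose $b\in B$ with $pb=fx$. Then $db-gz$ is a cocycle in the acyclic complex $\ker p$, so it equals
$dc$ for some $c\in\ker p$. Setting $gx=b-c$ extends the lift to $M^{(j+1)}$. (When $x$ is read as $0$,
we have $b=c=0$, and the computation gives the required relation $gz=0$.)

\ref{m2} Move along a chain of quasi-isomorphisms from $M$ to $H(M)$, composing with the forward
arrows. To cross a backward arrow $u\colon B\to B'$, we must turn a quasi-isomorphism
$f\colon M\to B'$ into one with target $B$. Put
\[
E=\{(b,\omega)\in B\times(\Omega\otimes B') : \omega|_{s=0}=ub\}.
\]
The projection $r\colon E\to B$ has the section $i(b)=(b,ub)$, and its kernel is acyclic by the
Poincar\'e lemma; so $r$ and $i$ are quasi-isomorphisms. The morphism $p(b,\omega)=\omega|_{s=1}$
satisfies $pi=u$ and $p(0,sb')=b'$, so it is a surjective quasi-isomorphism. Lift $f$ through $p$ and
compose with $r$.
\end{proof}

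\subsection{Euler derivations}
\label{subsec:euler}

\begin{definition}
An \emph{Euler derivation} of a CDGA $M$ is a $\kk$-linear derivation $\theta\colon M\to M$ of degree
$0$ that commutes with $d$ and acts on $H^q(M)$ as multiplication by $q$, for every $q$.
\end{definition}

A CDGA with zero differential has exactly one Euler derivation, which we denote by $N$.

\begin{lemma}
\label{lem:euler}
A $\CC$-graded CDGA $M$ that is cofibrant and formal has a weight-preserving Euler derivation.
\end{lemma}

\begin{proof}
Write $H=H(M)$, and let $\varphi\colon M\to H$ be a quasi-isomorphism. It is surjective, since $H$ has
zero differential. Let $\epsilon$ be a symbol of degree $0$ with $\epsilon^2=0$ and $d\epsilon=0$, and
let $M$ act on $H$ through $\varphi$. Then
\[
\id\oplus\varphi\colon\ M\oplus\epsilon M\longrightarrow M\oplus\epsilon H
\]
is a surjective quasi-isomorphism of CDGAs. Lift through it the morphism
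$a\mapsto a+\epsilon N\varphi(a)$. The lift has the form $a\mapsto a+\epsilon\,\theta'(a)$, where
$\theta'$ is a derivation that commutes with $d$ and satisfies $\varphi\theta'=N\varphi$. As
$H(\varphi)$ is an isomorphism, $\theta'$ is an Euler derivation.

For $a\in M_\rho$, let $\theta(a)$ be the component of $\theta'(a)$ in $M_\rho$, and extend linearly.
Then $\theta$ commutes with $d$. For $a\in M_\rho$ and $b\in M_\tau$, the component of weight
$\rho\tau$ of the identity $\theta'(ab)=\theta'(a)b+a\theta'(b)$ reads
$\theta(ab)=\theta(a)b+a\theta(b)$, by cancellation in $\CC$. If $a\in M^q_\rho$ is a cocycle, then
$\theta'(a)=qa+dc$ for some $c$, so $\theta(a)=qa+d(c_\rho)$. Thus $\theta$ is an Euler derivation.
\end{proof}

\subsection{An explicit chain of quasi-isomorphisms}
\label{subsec:zigzag}
If $M$ were the sum of the generalized eigenspaces of $\theta$, we could truncate the $n$-th one in
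degree $n$. In general it is not, and we use a substitute. A vector $a$ is killed by a power of
$\theta-n$ exactly when the solution $u=e^{-s(\theta-n)}a$ of $(\partial_s+\theta-n)u=0$ is a
polynomial in $s$. The substitute is the polynomial de Rham complex of this equation.

\begin{proposition}
\label{prop:zigzag}
A $\CC$-graded CDGA $M$ with a weight-preserving Euler derivation $\theta$ is $\CC$-graded formal.
\end{proposition}

\begin{proof}
Give $\Omega$ the trivial weight, and extend $\theta$ to $\Omega\otimes M$ by $\Omega$-linearity. For
$n\in\Z$, let $K(n)$ be $\Omega\otimes M$ with the differential
\[
D_n=d+ds\,(\theta-n).
\]
We have $D_n^2=0$, because $\theta$ commutes with $d$, and $ds$ is closed and has square zero. Since
$\theta$ is a derivation,
\[
D_{m+n}(xy)=(D_mx)\,y+(-1)^{|x|}\,x\,(D_ny).
\]
So the product of $\Omega\otimes M$, viewed as a map $K(m)\otimes K(n)\to K(m+n)$, makes
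$K=\bigoplus_nK(n)$ a $\CC$-graded CDGA. Evaluation at $s=0$ on each summand is a morphism
$\ev\colon K\to M$.

Consider the exact sequence of complexes
\[
0\longrightarrow ds\cdot M[s]\longrightarrow K(n)\longrightarrow M[s]\longrightarrow0,
\]
in which the outer terms carry the differential of $M$, up to sign. Its connecting map is induced by
$\partial_s+\theta-n$, so it is
\[
\partial_s+(q-n)\colon\ H^q(M)[s]\longrightarrow H^q(M)[s].
\]
For $q\ne n$ this map is bijective, being a nonzero scalar plus a locally nilpotent operator. For
$q=n$ it is surjective, and its kernel consists of the constants. Therefore
\begin{equation}
\label{eq:pure}
H^q(K(n))=0\ \text{ for }q\ne n,\qquad\text{and}\qquad
\ev\colon H^n(K(n))\xrightarrow{\ \cong\ }H^n(M).
\end{equation}

Let $P(n)=\tau_{\le n}K(n)$ be the subcomplex spanned by the elements of degree less than $n$ and the
cocycles of degree $n$. Then $P=\bigoplus_nP(n)$ is a $\CC$-graded sub-CDGA of $K$, and
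$\ev\colon P\to M$ is a quasi-isomorphism by \eqref{eq:pure}. Define $\psi\colon P\to H(M)$ on $P(n)$
by $\psi(x)=[\ev x]$ in degree $n$, and by zero in lower degrees. This map kills coboundaries and
preserves the unit. It is multiplicative, because a product of elements of $P(m)$ and $P(n)$ reaches
degree $m+n$ only when the factors have degrees $m$ and $n$. By \eqref{eq:pure}, $\psi$ is a
quasi-isomorphism. Both $\ev$ and $\psi$ preserve weights.
\end{proof}

\subsection{The theorem and the cover principle}
\label{subsec:theorem}

\begin{theorem}
\label{thm:graded}
Let $A$ be a CDGA over a field of characteristic zero, graded by an abelian group $\CC$. If $A$ is
formal, then it is $\CC$-graded formal, and so is $A_\DD$ for every subgroup $\DD\subseteq\CC$.
\end{theorem}

\begin{proof}
Take $\pi\colon M\to A$ as in Lemma~\ref{lem:model}\ref{m1}. Then $M$ is cofibrant and formal, so
Lemma~\ref{lem:euler} and Proposition~\ref{prop:zigzag} give weight-preserving quasi-isomorphisms
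\[
A\longleftarrow M\longleftarrow P\longrightarrow H(M)\cong H(A).
\]
Each of them is a quasi-isomorphism in every weight separately. Keeping only the weights in $\DD$
gives a chain from $A_\DD$ to $H(A_\DD)$.
\end{proof}

\begin{remark}
With free associative generators in Lemma~\ref{lem:model}\ref{m1}, the same proof applies to
associative DG algebras in characteristic zero. The grading group may then be nonabelian, since
Lemma~\ref{lem:euler} uses only cancellation.
\end{remark}

Let $X$ be a connected manifold with the homotopy type of a finite complex, and let
$\CC=\Hom(\pi_1(X),\C^\ast)$. The complexes of forms with values in the flat line bundles $E_\rho$
make up a $\CC$-graded CDGA $\bar A=\bigoplus_\rho A^\bullet(X,E_\rho)$. One calls $X$ \emph{strongly
formal} when $\bar A$ is formal \cite[Def.~6.2]{KP}. A finite complex is treated by choosing a
manifold of the same homotopy type. As in \cite[Prop.~6.1]{Suciu}, the theorem has the following
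consequence.

\begin{corollary}
\label{cor:cover}
Connected finite abelian covers of a strongly formal space are formal.
\end{corollary}

\begin{proof}
Let $Y\to X$ be such a cover, with deck group $G$, and put $\DD=\Hom(G,\C^\ast)\subseteq\CC$. Splitting
the complex-valued forms on $Y$ into eigenspaces of $G$ identifies the de Rham algebra of $Y$ with
$\bar A_\DD$, which is formal by Theorem~\ref{thm:graded}. For spaces of finite type, formality over
$\C$ implies formality over $\Q$ \cite[Thm.~12.1]{Sullivan}, \cite[Cor.~6.9]{HS}.
\end{proof}

\section{Alexander formality of arrangement complements}
\label{sec:arr}

This section is independent of the previous one. We first study the monodromy of a product with a
torus (\S\ref{subsec:torus}), and then specialize to arrangements (\S\ref{subsec:criterion}).

\subsection{Products with a torus}
\label{subsec:torus}

\begin{proposition}
\label{prop:torus}
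Let $U$ be a connected finite CW-complex, let $X=U\times(S^1)^k$ with $k\ge1$, and suppose that
$\nu\colon\pi_1(X)\surj\Z$ takes positive values $n_1,\dots,n_k$ on the circle factors.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item \label{t1} If some $n_i$ is nonzero in a field $\kk$, then all Jordan blocks of $t$ on
$H_\ast(X^\nu;\kk)$ have size one.
\item \label{t2} If a prime $p$ divides every $n_i$, and $\chi(U)\ne0$, then $t$ has a Jordan block of
size at least two at the eigenvalue $1$ on $H_\ast(X^\nu;\F_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A full rotation of the $i$-th circle lifts to a homotopy from the identity of $X^\nu$ to $t^{n_i}$. So
$t^{n_i}-1$ annihilates the homology of $X^\nu$ over any field. This polynomial is separable when
$n_i\ne0$ in $\kk$, which proves~\ref{t1}.

For \ref{t2}, let $R=\F_p[t^{\pm1}]$, and view $R$ and $R_j=R/(t-1)^j$, for $j=1,2$, as local systems
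on $X$ through $\nu$. By the above, $H_q(X;R)=H_q(X^\nu;\F_p)$ is a finite direct sum of modules
$R/(f)$ with $f\ne0$. Apply the universal coefficient theorem over the principal ideal domain $R$. If
$1$ is a root of $f$ of multiplicity $m$, then the summand $R/(f)$ contributes $\min(m,j)$ to the
$\F_p$-dimension of each of $H_q(X;R_j)$ and $H_{q+1}(X;R_j)$. Hence all Jordan blocks at $1$ have size
one if and only if
\begin{equation}
\label{eq:betti}
\dim H_q(X;R_1)=\dim H_q(X;R_2)\quad\text{for all }q.
\end{equation}
Since $p\mid n_i$, we have $t^{n_i}=1+n_i(t-1)=1$ in $R_2$. So both local systems $R_j$ are pulled back
from $U$, and the Poincar\'e polynomial of $H_\ast(X;R_j)$ is $(1+x)^k$ times that of $H_\ast(U;R_j)$.
If \eqref{eq:betti} held, then $H_\ast(U;R_1)$ and $H_\ast(U;R_2)$ would have the same Poincar\'e
polynomial. But their Euler characteristics are $\chi(U)$ and $2\chi(U)$, which differ.
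\end{proof}

\subsection{The criterion}
\label{subsec:criterion}
Up to a factor $\C^r$ with no hyperplanes, a central arrangement is a product
$\A_1\times\dots\times\A_k$ of nonempty, essential, irreducible arrangements. We use the following
classical fact: the projectivized complement of such an irreducible arrangement has nonzero Euler
characteristic. This Euler characteristic is, up to sign, the beta invariant of a connected matroid,
which Crapo showed to be positive \cite{Crapo}; see also \cite{STV}.

\begin{theorem}
\label{thm:arr}
Let $n_i=|\A_i|$. The complement $M(\A)$ always satisfies \ref{AF1}, and it satisfies \ref{AF2} at a
prime $p$ if and only if $p\nmid n_i$ for some $i$. Thus it is Alexander formal if and only if
$\gcd(n_1,\dots,n_k)=1$. In particular, for an irreducible arrangement, \ref{AF2} fails at every prime
that divides the number of hyperplanes.
\end{theorem}

\begin{proof}
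Let $U_i$ be the projectivized complement of $\A_i$, and let $\ell_i$ be a linear form defining one of
its hyperplanes. The map $x\mapsto([x],\ell_i(x))$ identifies $M(\A_i)$ with $U_i\times\C^\ast$. The
second factor is an orbit of scalar multiplication, along which $Q$ has degree $n_i$. So
$M(\A)\simeq U\times(S^1)^k$, where $U=\prod_iU_i$ has the homotopy type of a connected finite complex,
and $\nu$ takes the value $n_i$ on the $i$-th circle. Since $\chi(U)=\prod_i\chi(U_i)\ne0$,
Proposition~\ref{prop:torus} gives all the assertions.
\end{proof}

\begin{remark}
The statement in \cite[Thm.~8.2]{Suciu} includes one more equivalent condition at $p$: acyclicity of
the Aomoto complex $(H^\bullet(X;\F_p),\eta\cup-)$, where $X=M(\A)$ and $\eta$ is the class of $\nu$.
This is \eqref{eq:betti} in another form, for any prime $p$. Indeed, the connecting map in homology of
$0\to R_1\to R_2\to R_1\to0$ is cap product with $\pm\eta$. Hence $\dim H_q(X;R_2)-\dim H_q(X;R_1)$ is
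the dimension of the $q$-th cohomology of the Aomoto complex.
\end{remark}

\end{document}
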